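# The weak heat kernel expansion and the quantum double suspension: a short proof of stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Sundar proved that a spectral triple with the weak heat kernel asymptotic expansion property is regular with finite simple dimension spectrum. They also proved that the property passes to the quantum double suspension, both algebraically and for Fréchet algebras. We give a shorter proof. The suspension is placed in an algebra of series in the monomials $S^{*j}S^k$. One trace formula and Taylor's formula for the exponential then settle both versions at once, and the uniformity required in the Fréchet version is automatic. We also record exactly when the usual heat kernel expansion implies the weak one, which it does not do in general.

## 1. Introduction

The local index formula of Connes and Moscovici [5] computes the index pairing of a spectral triple $(\mathcal A,\mathcal H,D)$ from residues of zeta functions. It rests on two analytic hypotheses. The triple must be *regular*: $\mathcal A$ and $[D,\mathcal A]$ lie in the domain of every power of $\delta=[|D|,\cdot\,]$. It must also have a discrete *dimension spectrum*: for $b$ in the smallest $\delta$-invariant algebra containing $\mathcal A$ and $[D,\mathcal A]$, the functions $\zeta_b(s)=\operatorname{Tr}(b|D|^{-s})$ continue meromorphically, with poles in a fixed discrete set. The dimension spectrum is *simple* if all these poles are simple.

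Connes verified these hypotheses for quantum $SU(2)$ [4], and Pal and Sundar did so for the odd dimensional quantum spheres [10]. Chakraborty and Sundar [3] then found a general mechanism. They introduced the weak heat kernel asymptotic expansion property (WHKAE) and extended the quantum double suspension of Hong and Szymański [9] to spectral triples. Their main theorem has three parts.

- WHKAE implies regularity and a finite simple dimension spectrum ([3, Proposition 3.2], our Theorem 3.3).
- For unital triples, WHKAE passes to the suspension and the dimension rises by one ([3, Proposition 4.5], our Theorem 4.3).
- The same is true of a topological version of WHKAE, in which the algebras are Fréchet algebras and the expansions are uniform ([3, Proposition 5.7], our Theorem 5.1).

The proof of stability in [3] follows the Toeplitz extension. It first treats the ideal of rapidly decreasing matrices, and then adjoins Toeplitz operators over each of the two spectral projections of the sign of $D$. Both steps are repeated for Fréchet algebras, with the help of a theory of uniform expansions on projective tensor products. The later account in [2] uses the same decomposition, and we know of no other proof.

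Here we do not separate the ideal from the quotient. Every operator that occurs is written as $\sum b_{jk}\otimes S^{*j}S^k$, where $S$ is the left shift. Its heat trace for the suspended operator is

$$\frac1{1-e^{-t}}\operatorname{Tr}\Big(\sum_j e^{-jt}b_{jj}\,e^{-t|D|}\Big).$$

We expand $e^{-jt}$ by Taylor's formula and estimate the remainder *in operator norm*. At each order only finitely many of the given expansions are used, so no expansion has to be carried through a completed tensor product. This is why one argument serves both versions.

Several ingredients are borrowed. The description of Cuntz's smooth Toeplitz algebra [6] by scalar series in these monomials is in Pirkovskii [11, §3]. The expansion of $\operatorname{Tr}(ke^{-tN})$ in moments, for a scalar rapidly decreasing matrix $k$, is in [2, §3]. The Mellin transform step is classical and is the one used in [3]. The spectral invariance argument is of the kind developed by Schweitzer [12]. The contribution of this note is the use of the monomials with operator coefficients, together with the norm estimate and the automatic uniformity. No result of [3] is assumed in the proofs.

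Section 2 contains two lemmas on asymptotic expansions, and Section 3 treats the dimension spectrum. Stability is proved in Section 4, and Section 5 adds the statement about smooth subalgebras. Section 6 is not needed for any of this. It concerns a further assertion of [3], that the usual heat kernel expansion implies the weak one. That assertion needs an extra hypothesis, and we give the correct statement and counterexamples.

## 2. Asymptotic expansions and their Mellin transforms

A continuous function $\phi$ on $(0,\infty)$ has an *asymptotic power series expansion* $\phi(t)\sim\sum_{r\ge0}c_rt^r$ if $\phi(t)-\sum_{r<n}c_rt^r=O(t^n)$ as $t\to0$, for every $n$. Equivalently, for every $n$ it agrees with some polynomial up to $O(t^n)$. These functions form an algebra, which contains $t/(1-e^{-t})$.

**Lemma 2.1.** *Let $g$ be continuous on $(0,\infty)$ and exponentially decreasing at infinity, with $t^pg(t)\sim\sum c_rt^r$. Then $\int_0^\infty g(t)t^{s-1}dt$ continues meromorphically from $\operatorname{Re}s>p$ to $\mathbb C$. Its poles are simple and lie among the points $p-r$, $r\geq 0$, and the residue at $p-r$ is $c_r$.*

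*Proof.* The integral equals

$$\sum_{r<n}\frac{c_r}{s-p+r}+\int_0^1\Big(g(t)-\sum_{r<n}c_rt^{r-p}\Big)t^{s-1}dt+\int_1^\infty g(t)t^{s-1}dt .$$

Both remaining integrals are holomorphic for $\operatorname{Re}s>p-n$. $\square$

**Lemma 2.2.** *Let $\phi_t$, $t>0$, be continuous linear functionals on a Fréchet space. Suppose that $\phi_t(x)\sim\sum c_r(x)t^r$ for each $x$. Then the expansion is uniform: for every $n$ there is a continuous seminorm $\nu$ with*

$$\Big|\phi_t(x)-\sum_{r<n}c_r(x)t^r\Big|\le \nu(x)\,t^n\qquad(0<t\le1).$$

*Proof.* Assume inductively that $c_0,\dots,c_{n-1}$ are continuous. The continuous functionals $t^{-n}(\phi_t-\sum_{r<n}c_rt^r)$, $0<t\le1$, are pointwise bounded. By the Banach–Steinhaus theorem they are dominated by one continuous seminorm $\nu$. So is their pointwise limit $c_n$, which continues the induction. $\square$

## 3. The weak heat kernel expansion and the dimension spectrum

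Let $(\mathcal A,\mathcal H,D)$ be a spectral triple which is $p+$ summable for an integer $p\ge0$. Thus $(1+|D|)^{-s}$ is trace class for $s>p$. Let $F$ be the sign of $D$. On $\ker D$ we put $F=1$ and $|D|^{-s}=0$. We use the standard fact that the commutator with a selfadjoint operator is a norm-closed derivation.

For any bounded $b$ put $\tau(t,b)=t^p\operatorname{Tr}(be^{-t|D|})$. Then

$$|\tau(t,b)|\le\|b\|\,\tau(t,1).\tag{3.1}$$

**Definition 3.1** ([3]). A $*$-subalgebra $\mathcal B\subset B(\mathcal H)$ is *admissible with exponent $p$* if

1. $\mathcal A\subset\mathcal B$;
2. $\delta$ maps $\mathcal B$ into $\mathcal B$, and $[D,\mathcal A]\subset\mathcal B$;
3. $F\mathcal B\subset\mathcal B$;
4. $\tau(\cdot,b)$ has an asymptotic power series expansion for each $b\in\mathcal B$.

The triple has WHKAE if an admissible algebra exists.

We speak of the *Fréchet setting* when $\mathcal A$ and $\mathcal B$ are also Fréchet $*$-algebras (with continuous product and involution) whose topologies are finer than the norm topology. When no topology is given we speak of the *algebraic setting*. The topological WHKAE of [3] imposes several continuity conditions in the Fréchet setting. All of them hold automatically.

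**Lemma 3.2.** *In the Fréchet setting, the inclusion and $[D,\cdot\,]$ are continuous maps $\mathcal A\to\mathcal B$. The derivation $\delta$ and left multiplication by $F$ are continuous on $\mathcal B$. The expansion of $\tau$ is uniform.*

*Proof.* The four maps have closed graphs for the norm, hence also for the finer Fréchet topologies. The closed graph theorem makes them continuous. Uniformity follows from (3.1) and Lemma 2.2. $\square$

**Theorem 3.3.** *A triple having WHKAE with exponent $p$ is regular. Its dimension spectrum is simple and is contained in $\{1,\dots,p\}$.*

*Proof.* By (1) and (2), $\mathcal B$ is a $\delta$-invariant algebra containing $\mathcal A$ and $[D,\mathcal A]$. This gives regularity.

Let $b\in\mathcal B$, and let $P$ be the projection onto $\ker D$. The function $g(t)=\operatorname{Tr}(be^{-t|D|})-\operatorname{Tr}(bP)$ satisfies the hypotheses of Lemma 2.1. Termwise integration gives

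$$\int_0^\infty g(t)t^{s-1}dt=\Gamma(s)\zeta_b(s)\qquad(\operatorname{Re}s>p).$$

So $\Gamma(s)\zeta_b(s)$ is meromorphic, with at most simple poles at the integers $\le p$. The entire function $1/\Gamma$ vanishes at $0,-1,-2,\dots$ and removes the poles there. $\square$

**Remark 3.4.** The *dimension* of the triple is the largest point of its dimension spectrum, or $0$ if there is none. Suppose that $1\in\mathcal A$. By (4), $\operatorname{Tr}e^{-t|D|}$ has a leading term $ct^{-d}$ with $c>0$ and $0\le d\le p$. By (3.1), no $\zeta_b$ has a pole to the right of $d$, while $\zeta_1$ has a pole at $d$ if $d>0$. So the dimension is $d$.

## 4. Stability under the quantum double suspension

From now on $\mathcal A$ contains the identity operator, and $\mathcal B$ is admissible with exponent $p$. On $\ell^2(\mathbb N)$, with $\mathbb N=\{0,1,\dots\}$, let $S$ be the left shift, $N$ the number operator and $e_{jk}$ the matrix units. Note that $SS^*=1$.

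Call a family $(x_{jk})_{j,k\in\mathbb N}$ in $\mathcal A$ or $\mathcal B$ *rapidly decreasing* if

$$\sum_{j,k}(1+j+k)^n\,\nu(x_{jk})<\infty\qquad\text{for all } n .$$

In the Fréchet setting, $\nu$ runs over the continuous seminorms. In the algebraic setting, $\nu$ is the operator norm, and we also require the family to span a finite dimensional space.

In either setting, the sum of such a family against polynomially bounded scalars converges in the algebra. The four maps of Lemma 3.2 preserve rapid decrease, as do the adjoint and multiplication by a fixed element. In the algebraic setting this is because linear maps on finite dimensional spaces are continuous.

**Definition 4.1** ([3]). The *quantum double suspension* of the triple is $(\Sigma^2\mathcal A,\ \mathcal H\otimes\ell^2(\mathbb N),\ D')$. Here

$$D'=(F\otimes1)(|D|\otimes1+1\otimes N)=D\otimes 1+F\otimes N,$$

and $\Sigma^2\mathcal A$ consists of the operators

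$$\sum_{j,k}a_{jk}\otimes e_{jk}+\sum_{k\ge0}\lambda_k\,1\otimes S^k+\sum_{j>0}\lambda_{-j}\,1\otimes S^{*j},\tag{4.1}$$

with $(a_{jk})$ rapidly decreasing in $\mathcal A$ and $(\lambda_k)$ a rapidly decreasing scalar sequence.

The sign of $D'$ is $F\otimes1$, and $|D'|=|D|\otimes1+1\otimes N$. The space $\Sigma^2\mathcal A$ is a $*$-algebra, because $S^{*j}S^k$ differs from a power of $S$ or $S^*$ by $\min(j,k)$ matrix units with indices below $\max(j,k)$. In the Fréchet setting, the weighted sums of the coefficients in (4.1) make it a Fréchet $*$-algebra with a topology finer than the norm.

In the algebraic setting [3] allows only finitely many nonzero $\lambda_k$. An algebra admissible for our $\Sigma^2\mathcal A$ is also admissible for that subalgebra.

### 4.1 An algebra of monomials

Put $v_{jk}=S^{*j}S^k$. This operator sends the basis vector with index $k+i$ to the one with index $j+i$ for $i\geq0$, and kills the other basis vectors. Hence

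$$v_{jk}^*=v_{kj},\qquad v_{jk}v_{lm}=v_{j+l-r,\;k+m-r}\quad\text{with } r=\min(k,l),\tag{4.2}$$

$$e_{jk}=v_{jk}-v_{j+1,k+1},\qquad [N,v_{jk}]=(j-k)v_{jk},\tag{4.3}$$

$$\operatorname{Tr}(v_{jj}e^{-tN})=\frac{e^{-jt}}{1-e^{-t}},\qquad \operatorname{Tr}(v_{jk}e^{-tN})=0\quad(j\ne k).\tag{4.4}$$

Define

$$\mathcal B'=\Big\{\sum_{j,k}b_{jk}\otimes v_{jk}\ :\ (b_{jk})\text{ rapidly decreasing in }\mathcal B\Big\}.$$

**Lemma 4.2.** *$\mathcal B'$ is a $*$-algebra. In the Fréchet setting it is a Fréchet $*$-algebra with a topology finer than the norm.*

*Proof.* Let $T=\sum b_{jk}\otimes v_{jk}$. The series converges in norm, and $\|T\|\le\sum\|b_{jk}\|$. The coefficients are determined by $T$, since (4.3) gives

$$T-(1\otimes S^*)T(1\otimes S)=\sum b_{jk}\otimes e_{jk}.$$

So the seminorms $\|T\|_{n,\nu}=\sum(1+j+k)^n\nu(b_{jk})$ are well defined. In the Fréchet setting they make $\mathcal B'$ a weighted $\ell^1$ space over $\mathcal B$, which is a Fréchet space.

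By (4.2), the weight $1+j+k$ is invariant under adjoints and submultiplicative under products of monomials. Choose $\nu'$ with $\nu(bc)\le\nu'(b)\nu'(c)$. Multiplying two series and collecting terms gives

$$\|T_1T_2\|_{n,\nu}\le\|T_1\|_{n,\nu'}\|T_2\|_{n,\nu'}.$$

In the algebraic setting the products of the coefficients again span a finite dimensional space. $\square$

### 4.2 The stability theorem

**Theorem 4.3.** *The suspension is a $(p+1)+$ summable spectral triple, and $\mathcal B'$ is admissible for it with exponent $p+1$. Its dimension is one more than that of $(\mathcal A,\mathcal H,D)$.*

*Proof.* We check the four conditions of Definition 3.1.

(1) We have $S^k=v_{0k}$ and $S^{*j}=v_{j0}$. For any rapidly decreasing family in $\mathcal B$, (4.3) gives

$$\sum b_{jk}\otimes e_{jk}=\sum(b_{jk}-b_{j-1,k-1})\otimes v_{jk}\in\mathcal B',$$

where coefficients with a negative index are zero. So $\Sigma^2\mathcal A\subset\mathcal B'$.

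(3) Since $1\in\mathcal B$, we have $F\in\mathcal B$. Thus $F\otimes1=F\otimes v_{00}$ lies in the algebra $\mathcal B'$.

(2) For $b\in\mathcal B$ and $a\in\mathcal A$,

$$\begin{aligned}
[|D'|,\,b\otimes v_{jk}]&=\big(\delta(b)+(j-k)b\big)\otimes v_{jk},\\
[D',\,a\otimes e_{jk}]&=\big([D,a]+jFa-kaF\big)\otimes e_{jk},\\
[D',\,1\otimes v_{jk}]&=(j-k)F\otimes v_{jk}.
\end{aligned}$$

These formulas turn rapidly decreasing coefficients into rapidly decreasing coefficients in $\mathcal B$. The derivations are closed, so they may be applied term by term to the series.

(4) Let $T=\sum b_{jk}\otimes v_{jk}\in\mathcal B'$. The operator $e^{-t|D'|}=e^{-t|D|}\otimes e^{-tN}$ is trace class, and (4.4) gives

$$t^{p+1}\operatorname{Tr}(Te^{-t|D'|})=\frac{t}{1-e^{-t}}\ \tau\Big(t,\sum_je^{-jt}b_{jj}\Big).\tag{4.5}$$

The moments $\mu_r=\sum_jj^rb_{jj}$ belong to $\mathcal B$. Since $|e^{-x}-\sum_{r<n}(-x)^r/r!|\le x^n$ for $x\ge0$,

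$$\Big\|\sum_je^{-jt}b_{jj}-\sum_{r<n}\frac{(-t)^r}{r!}\mu_r\Big\|\le t^n\sum_jj^n\|b_{jj}\| .$$

Now $\tau(t,1)$ is bounded near $0$, because $1\in\mathcal B$. So (3.1) yields

$$\tau\Big(t,\sum_je^{-jt}b_{jj}\Big)=\sum_{r<n}\frac{(-t)^r}{r!}\,\tau(t,\mu_r)+O(t^n).$$

Each of the finitely many functions $\tau(\cdot,\mu_r)$ has an expansion, and $n$ is arbitrary. Hence (4.5) has an expansion.

Finally, take $T=1$ to get

$$\operatorname{Tr}e^{-t|D'|}=(1-e^{-t})^{-1}\operatorname{Tr}e^{-t|D|}=O(t^{-p-1}).$$

The number of eigenvalues of $|D'|$ up to $\Lambda$ is at most $e\operatorname{Tr}e^{-|D'|/\Lambda}=O(\Lambda^{p+1})$. This gives compact resolvent and summability. The same identity and Remark 3.4 give the dimension. $\square$

By Theorems 3.3 and 4.3, the $\ell$-fold suspension is regular, with simple dimension spectrum contained in $\{1,\dots,p+\ell\}$.

### 4.3 An example

Take $\mathcal H=\mathbb C^2$, $D=\operatorname{diag}(0,-1)$, $\mathcal A=\mathcal B=M_2(\mathbb C)$ and $p=0$. Then $D'=N\oplus(-N-1)$ is the operator $-i\,d/d\theta$ on $L^2(\mathbb T)$, written in the Fourier basis.

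A smooth function on $\mathbb T$ acts by a block matrix with smooth Toeplitz operators on the diagonal and rapidly decreasing Hankel matrices off it. So $C^\infty(\mathbb T)\subset\mathcal B'$. Since $[D',\cdot\,]$ preserves $C^\infty(\mathbb T)$, the algebra $\mathcal B'$ is admissible for the circle with exponent $1$. Theorem 4.3 then applies to all iterated suspensions of the circle. These are the torus equivariant triples on the odd dimensional quantum spheres; see [3, 10] for the identification.

## 5. Smooth subalgebras and the topological expansion property

A dense, continuously included Fréchet $*$-subalgebra $\mathcal A$ of a $C^*$-algebra $A$ is *smooth* if it is closed under inverses, a unit being adjoined if necessary. Let $\mathcal K_k$ be the compact operators on $\ell^2(\mathbb N^k)$, and let $\mathcal S_k\subset\mathcal K_k$ be the rapidly decreasing matrices. In particular $\mathcal S_0=\mathcal K_0=\mathbb C$.

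The standing assumption in [3] is that $\mathcal A\hat\otimes\mathcal S_k$ is smooth in $A\otimes\mathcal K_k$ for all $k\ge0$. We call such an $\mathcal A$ *stably smooth*. The *topological WHKAE* of [3] asks that $\mathcal A$ be stably smooth, that there be an admissible algebra in the Fréchet setting, and that the conclusions of Lemma 3.2 hold. The $C^*$-algebra $\Sigma^2A$ is generated by $A\otimes e_{00}$ and $1\otimes S$, and is the norm closure of $\Sigma^2\mathcal A$.

**Theorem 5.1.** *If a unital triple has the topological WHKAE with exponent $p$, then its quantum double suspension has the topological WHKAE with exponent $p+1$. The dimension rises by one.*

*Proof.* Lemma 4.2 and Theorem 4.3 provide the admissible Fréchet algebra $\mathcal B'$. Lemma 3.2, applied to the suspension, gives the continuity and uniformity conditions. It remains to see that $\Sigma^2\mathcal A$ is stably smooth.

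Fix $k$. The symbol map $\rho$, which sends (4.1) to $\sum\lambda_nz^n$, gives exact sequences

$$0\to A\otimes\mathcal K_{k+1}\to\Sigma^2A\otimes\mathcal K_k\to C(\mathbb T,\mathcal K_k)\to0,\qquad 0\to J\to E\to C^\infty(\mathbb T,\mathcal S_k)\to0 .$$

Here $J=\mathcal A\hat\otimes\mathcal S_{k+1}$ and $E=\Sigma^2\mathcal A\hat\otimes\mathcal S_k$ are dense in the corresponding $C^*$-algebras.

Let $x\in1+E$ be invertible in the $C^*$-algebra, and write $\rho(x)=1+g$. The function $(1+g)^{-1}$ is smooth in norm, and

$$(1+g)^{-1}=1-g+g(1+g)^{-1}g .$$

The product $\mathcal S_k\times B(\ell^2(\mathbb N^k))\times\mathcal S_k\to\mathcal S_k$ is continuous, so this function lies in $1+C^\infty(\mathbb T,\mathcal S_k)$. Lift it to $y\in1+E$.

Then $x^{-1}-y$ lies in the closure of $J$. After adding an element of $J$ to $y$, we may assume that $\|xy-1\|<1$. As $xy\in1+J$ and $J$ is smooth, $(xy)^{-1}\in1+J$. Therefore $x^{-1}=y(xy)^{-1}\in1+E$. $\square$

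## 6. The usual heat kernel expansion

Proposition 3.5 of [3] is meant to deduce condition (4) from an expansion of $t^p\operatorname{Tr}(be^{-t^2D^2})$. It is then applied to spin manifolds and to the noncommutative torus. Its proof multiplies a Mellin transform by $\Gamma(\frac{s+1}2)$, which can create double poles at the negative odd integers. These correspond to logarithmic terms, well known from the work of Fulling [8] and of Bär and Moroianu [1]. We include a direct derivation.

**Proposition 6.1.** *Let $b$ be bounded, and suppose that $h(x)=\operatorname{Tr}(be^{-x^2D^2})\sim\sum_{r\ge-p}h_rx^r$ as $x\to0$. Then, for suitable constants $g_r$,*

$$\operatorname{Tr}(be^{-t|D|})\sim\sum_{r\ge-p}g_rt^r+\log t\,\sum_{k\ge0}\frac{(-1)^{k+1}}{\sqrt\pi\,4^k\,k!}\,h_{2k+1}\,t^{2k+1}.$$

*In particular, condition (4) holds for $b$ if and only if $h_1=h_3=h_5=\dots=0$.*

*Proof.* The Gaussian integral $e^{-t\lambda}=\frac t{\sqrt\pi}\int_0^\infty e^{-t^2/4x^2}e^{-x^2\lambda^2}x^{-2}dx$, valid for $\lambda\geq0$, gives

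$$\operatorname{Tr}(be^{-t|D|})=\frac t{\sqrt\pi}\int_0^\infty e^{-t^2/4x^2}h(x)\,x^{-2}dx .$$

Write $h(x)=1_{(0,1]}(x)\sum_{r=-p}^{2n+1}h_rx^r+R(x)$. The remainder $R$ is bounded and is $O(x^{2n+2})$ at $0$. By Taylor's formula for $e^{-t^2/4x^2}$, it contributes a polynomial in $t$ plus $O(t^{2n+1})$.

With $u=t/2x$, the term $1_{(0,1]}(x)x^r$ contributes

$$\frac{2^{1-r}}{\sqrt\pi}\,t^r\int_{t/2}^\infty e^{-u^2}u^{-r}du .$$

Expand $e^{-u^2}$ near $0$. The integral is a Laurent series in $t$ of order at least $\min(0,1-r)$, with the extra term $\frac{(-1)^{k+1}}{k!}\log t$ exactly when $r=2k+1>0$. $\square$

**Example 6.2.** Let $D$ be the Dirac operator on the product of the unit circle, with its trivial spin structure, and the unit two-sphere. The eigenvalues of $D^2$ are $m^2+n^2$, with multiplicity $4n$, for $m\in\mathbb Z$ and $n\ge1$. Poisson summation and the Euler–Maclaurin formula give

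$$\operatorname{Tr}e^{-x^2D^2}\sim\frac{\sqrt\pi}{x}\Big(\frac2{x^2}-\frac13-\frac{x^2}{30}-\cdots\Big).$$

So $\operatorname{Tr}e^{-t|D|}$ contains the term $\frac1{30}t\log t$. An admissible algebra would contain $1$, so this spin manifold does not have WHKAE.

Two suspensions multiply the trace by $(1-e^{-t})^{-2}$ and produce the term $\frac1{30}t^{-1}\log t$. The function $\zeta_1$ of that suspension has a double pole at $s=1$. Thus an iterated suspension of a spin manifold need not have simple dimension spectrum.

**Example 6.3.** For the standard triple on the noncommutative two-torus, $|D|$ acts by $|k|$ on two copies of $\ell^2(\mathbb Z^2)$, and the generator $U$ shifts $k$ by $(1,0)$. An admissible algebra would contain $b=\delta(U)^*\delta(U)$. This operator is diagonal, with entries

$$\big(|k+(1,0)|-|k|\big)^2=\frac{k_1^2}{|k|^2}+\frac{k_1k_2^2}{|k|^4}+\frac{k_2^4/4-k_1^2k_2^2}{|k|^6}+O(|k|^{-3}).$$

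For a homogeneous polynomial $Q$ of degree $m$, the series $\sum_{k\ne0}Q(k)|k|^{-z}$ continues holomorphically except for at most a simple pole at $z=m+2$. The residue there is the integral of $Q$ over the unit circle; see [7, §2]. For $Q=k_2^4/4-k_1^2k_2^2$ this integral is $-\pi/16$. Hence $\zeta_b$ has a pole at $0$, and by Theorem 3.3 this triple does not have WHKAE either.

Neither example affects the three parts of the main theorem, which assume WHKAE itself.
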